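\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oX}{\overline{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Gsc}{G_{\mathrm{sc}}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Log}{Log}

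\title{Isomorphism theorem for Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an adjoint absolutely simple group over a finite field $\FF_q$, and let $X(w)$ be an irreducible Deligne--Lusztig variety of $G$. We show that the logarithmic forms of top degree on $X(w)$ span the Steinberg module, and we use this to classify all isomorphisms between such varieties. As an application, we determine the automorphism group of $X(w)$ for all $G$, $q$ and $w$. It is generated by $G(\FF_q)$ and the graph automorphisms defined over $\FF_q$ that fix $w$, with exactly five exceptions. This extends the theorem of R\'emy, Thuillier and Werner on Drinfeld's half-space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deligne--Lusztig varieties \cite{DL76} are the geometric source of the representations of finite reductive groups. They are built so that the finite group acts on them. Two basic questions are whether they have any other automorphisms, and whether such a variety determines the group and the Weyl group element from which it was built.

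For $\mathrm{GL}_m$ and the standard Coxeter element, the variety is Drinfeld's half-space, the complement of the $\FF_q$-rational hyperplanes in $\PP^{m-1}$. Dat, Orlik and Rapoport \cite{DOR10} asked whether its automorphism group is $\PGL_m(\FF_q)$. R\'emy, Thuillier and Werner \cite{RTW13} proved that it is, using Berkovich spaces over a trivially valued field. The case of curves is classical; see \cite{Sti73} for the Hermitian curve. To our knowledge, both questions have remained open for general $G$ and $w$, even for Coxeter elements. In this paper we answer them for all irreducible Deligne--Lusztig varieties of absolutely simple groups over $\FF_q$, with no restriction on $q$.

To state the results, let $k$ be an algebraically closed field of characteristic $p$. Let $G\neq 1$ be an adjoint semisimple group over $k$ with an $\FF_q$-structure and Frobenius endomorphism $F$. Let $\cB$ be its variety of Borel subgroups, $(W,S)$ its Weyl group, and $\sigma$ the automorphism of $(W,S)$ induced by $F$. For $w\in W$, let $O(w)\subseteq\cB\times\cB$ be the variety of pairs in relative position $w$, and put
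\[
X(w)=\{B\in\cB \mid (B,FB)\in O(w)\}.
\]
We call $w$ \emph{full} if every $\sigma$-orbit in $S$ contains a letter of a reduced word for $w$. This holds if and only if $X(w)$ is irreducible \cite{BR06}. Primes refer to a second group $G'$ over $k$ with an $\FF_{q'}$-structure.

\begin{definition}
An isomorphism $X(w)\to X'(w')$ is \emph{standard} if it is induced by an isomorphism of algebraic groups $\alpha\colon G\to G'$ such that $\alpha F=F'\alpha$ and $\alpha(w)=w'$.
\end{definition}

Non-standard isomorphisms occur in the following situation.

\begin{hypothesis}\label{H}
We assume that
\begin{enumerate}
\item either $q=2$ and $G$ has type $B_m$, $C_m$ ($m\geq2$) or $F_4$, or $q=3$ and $G$ has type $G_2$;
\item $w=xy$, where $x$ is a product of reflections in long simple roots and $y$ is a product of reflections in short simple roots.
\end{enumerate}
\end{hypothesis}

In this situation let $G^\dagger$ be the split adjoint group with the dual root system, whose Weyl group we identify with $W$. In Construction~\ref{C:eps} we define an \emph{exceptional isomorphism}
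\[
\varepsilon\colon X(xy)\xrightarrow{\ \sim\ }X^\dagger(yx).
\]
Our main theorem says that there is nothing else.

\begin{theorem}\label{T:iso}
Let $G$ and $G'$ be simple, let $w$ and $w'$ be full, and let $f\colon X(w)\to X'(w')$ be an isomorphism of $k$-varieties. Then $q=q'$, and one of the following holds:
\begin{enumerate}
\item $f$ is standard;
\item Hypothesis~\ref{H} holds, and $f=\alpha\circ\varepsilon$ for a standard isomorphism $\alpha\colon X^\dagger(yx)\to X'(w')$.
\end{enumerate}
\end{theorem}

For example, two full elements of the Weyl group of the split group $\PGL_m$ give isomorphic varieties only if they are equal or conjugate by the longest element.

Let $\Gamma_w$ be the group of automorphisms of the Dynkin diagram which commute with $\sigma$ and fix $w$.

\begin{theorem}\label{T:aut}
Let $G$ be simple and let $w$ be full. Then
\[
\Aut(X(w))=G^F\rtimes\Gamma_w,
\]
except in the following five cases, in which $\Aut(X(w))$ contains $G^F$ with index $2$:
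\begin{enumerate}
\item $G$ has type $B_2$ and $q=2$, or $G$ has type $G_2$ and $q=3$, and $w=ts$, where $t$ and $s$ are the reflections in the long and the short simple root respectively;
\item $G$ has type $F_4$, $q=2$, and $w$ is one of $s_1s_2s_4s_3$, $s_2s_1s_3s_4$, $s_1s_2s_1s_4s_3s_4$. Here the nodes are numbered along the diagram, and $s_1,s_2$ correspond to long roots.
\end{enumerate}
\end{theorem}

The key step is to recover a projective embedding of $X(w)$ from the abstract variety. For a smooth variety $Y$ of dimension $n$, let $\Log(Y)\subseteq H^0(Y,\Omega^n_Y)$ be the $k$-span of the forms fixed by the Cartier operator. Let $\cM$ be the line bundle of weight $(q-1)\rho$ on $\cB$, so that $\St=H^0(\cB,\cM)$ is the Steinberg module. It defines a closed embedding of $\cB$ in the projective space $\PP(\St^\vee)$ of lines in $\St^\vee$.

\begin{theorem}\label{T:log}
Let $w$ be full, of length $n$. There is an isomorphism $\cM|_{X(w)}\simeq\Omega^n_{X(w)}$ which maps $\St$ isomorphically onto $\Log(X(w))$.
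\end{theorem}

The Steinberg module was found among the logarithmic forms on Drinfeld's half-space by Gro\ss e-Kl\"onne \cite{GK05}, and in the mod $p$ cohomology of the Deligne--Lusztig varieties of $\mathrm{GL}_m$ by Wang \cite{Wan}. Our proof combines two known ingredients. One is the canonical bundle of the Demazure compactification, studied by Hansen \cite{Han99}. The other is that the quotient of $X(w)$ by a Sylow $p$-subgroup of $G^F$ contains a dense torus. This is due to Lusztig \cite{Lus76} for Coxeter elements; see Dudas \cite{Dud09} for general $w$. We prove both in the form that we need.

The next consequence of Theorem~\ref{T:log} does not require $G$ to be simple. Write $\oX(v)$ for the closure of $X(v)$ in $\cB$. The \emph{closed strata} of $\oX(w)$ are the irreducible components of the varieties $\oX(v)$ with $v\leq w$.

\begin{theorem}\label{T:rigid}
Let $w$ and $w'$ be full, and let $f\colon X(w)\to X'(w')$ be an isomorphism.
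\begin{enumerate}
\item The map $f$ is the restriction of a linear isomorphism $\PP(\St^\vee)\to\PP(\St'^{\vee})$. In particular, it extends to an isomorphism $\bar f\colon\oX(w)\to\oX{}'(w')$ with $\bar f^*\cM'\simeq\cM|_{\oX(w)}$.
\item The map $\bar f$ sends closed strata onto closed strata. It induces an isomorphism between the spherical buildings of $G$ over $\FF_q$ and of $G'$ over $\FF_{q'}$.
\item If $f_1\colon X(w)\to X'(w'_1)$ is an isomorphism such that $\bar f_1=\bar f$ on $\cB^F$, then $w'_1=w'$ and $f_1=f$.
\end{enumerate}
\end{theorem}

In relative rank at least two, Tits has shown that an isomorphism of buildings comes from an isogeny. To prove Theorem~\ref{T:iso}, we use the closed strata of dimensions one and two to decide which isogenies occur.

The same method applies to the covering $\tX(\dot w)\to X(w)$ that Deligne and Lusztig attach to the simply connected cover of $G$.

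\begin{theorem}\label{T:cover}
Let $w$ be full. Let $\tX^0$ be a connected component of $\tX(\dot w)$, and let $T^0$ be the Galois group of $\tX^0\to X(w)$. Every automorphism of $\tX^0$ descends to $X(w)$, which gives an exact sequence
\[
1\longrightarrow T^0\longrightarrow\Aut(\tX^0)\longrightarrow\Aut(X(w)).
\]
The image of the last map contains all standard automorphisms.
\end{theorem}

We also show that isomorphisms respect products (Proposition~\ref{P:prod}). Together with \eqref{E:levi}, this determines $\Aut(X(w))$ for every split $G$ and every $w$, full or not. When $F$ permutes the simple factors of $G$ non-trivially, Theorems~\ref{T:log}--\ref{T:cover} still hold, but we do not list the isomorphisms. We do not treat the Suzuki and Ree groups, whose endomorphisms do not come from $\FF_q$-structures.

The paper is arranged as follows. Section~\ref{S:DL} collects the facts that we need on Deligne--Lusztig varieties and the Steinberg module. Theorem~\ref{T:log} is proved in Section~\ref{S:log}, and Theorem~\ref{T:rigid} in Section~\ref{S:strat}. In Section~\ref{S:exc} we construct $\varepsilon$. In Section~\ref{S:main} we prove Theorem~\ref{T:iso} in relative rank at least two and deduce Theorem~\ref{T:aut}. Section~\ref{S:cover} treats the coverings. Relative rank one is left to Appendix~\ref{A}.

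\subsection*{Notation and Conventions}
\begin{itemize}
\item Varieties and morphisms are over $k$, subvarieties are reduced, and $\Aut$ is the abstract group of $k$-automorphisms.
\item We call $G$ \emph{simple} if its Dynkin diagram is connected. Its \emph{relative rank} is the number of $\sigma$-orbits in $S$. Its simply connected cover is $\Gsc$, and $N$ is the number of positive roots.
\item The variety $O(v)$ is the $G$-orbit of $(B,\dot vB\dot v^{-1})$. We write $g\cdot B=gBg^{-1}$.
\item For $s\in S$, a \emph{line of type $s$} is the variety of Borel subgroups in a parabolic subgroup of type $\{s\}$. For a weight $\lambda$, the line bundle $\cL(\lambda)$ on $\cB$ has degree $\langle\lambda,\alpha_s^\vee\rangle$ on such lines. With $\rho$ the sum of the fundamental weights, we have $\omega_\cB=\cL(-2\rho)$, $F^*\cL(\rho)=\cL(q\rho)$ and $\cM=\cL((q-1)\rho)$.
\item The points of $X(1)=\cB^F$ are called \emph{rational points}. They are the chambers of the building of $G$ over $\FF_q$.
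\end{itemize}

\section{Deligne--Lusztig varieties}\label{S:DL}

\subsection{Closed strata}
By \cite[\S1]{DL76}, each $X(v)$ is non-empty and smooth of pure dimension $\ell(v)$. Since the Lang map is \'etale, the closure relations are those of Schubert cells:
\[
\oX(v)=\bigsqcup_{u\leq v}X(u).
\]

Let $P$ be an $F$-stable parabolic subgroup, of type $K\subseteq S$. The variety $\cB_P$ of Borel subgroups of $P$ is the flag variety of the adjoint semisimple quotient $L_P$ of $P$. The panels of the building are the sets $\cB_P^F$ for which $K$ is a single $\sigma$-orbit.

Given $v\in W$, let $K$ be the smallest $\sigma$-stable subset of $S$ with $v\in W_K$. If $B\in\oX(v)$, then $B$ and $FB$ lie in the same parabolic subgroup of type $K$, which is therefore $F$-stable. Hence
\begin{equation}\label{E:levi}
\oX(v)=\bigsqcup_{P}\oX_{L_P}(v),
\end{equation}
where $P$ runs over the $F$-stable parabolic subgroups of type $K$. Each piece is irreducible by \cite{BR06}, and its set of rational points is $\cB_P^F$.

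\begin{lemma}\label{L:curve}
Let $K$ be a $\sigma$-orbit with $r$ elements, and let $P$ be an $F$-stable parabolic subgroup of type $K$.
\begin{enumerate}
\item The curves $\oX(s)\cap\cB_P$, for $s\in K$, are permuted transitively by the powers of $F$.
\item If the elements of $K$ commute, each of these curves is isomorphic to $\PP^1$ in such a way that its rational points correspond to $\PP^1(\FF_{q^r})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $F(X(s))=X(\sigma s)$. In (2), $L_P$ is the restriction of scalars of $\PGL_2$ from $\FF_{q^r}$. Thus $\cB_P=(\PP^1)^r$ with $F(z_1,\dots,z_r)=(z_r^q,z_1^q,\dots,z_{r-1}^q)$. We may number the factors so that $s$ belongs to the first one. The curve is then given by $z_i=z_{i-1}^q$ for $i\geq2$, and $z_1$ is the required coordinate.
\end{proof}

\subsection{The Demazure compactification}\label{SS:Z}
Fix a reduced word $w=s_1\cdots s_n$. Put
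\[
O=\{(B_0,\dots,B_n)\in\cB^{n+1}\mid (B_{i-1},B_i)\in\overline{O(s_i)}\text{ for all }i\},
\]
with projections $p_i\colon O\to\cB$. This is a tower of $\PP^1$-bundles over $\cB$. Let $O_i\subseteq O$ be the divisor $B_{i-1}=B_i$, and let $Z\subseteq O$ be the locus $B_n=FB_0$.

By \cite[Lemma 9.11]{DL76}, the map $(p_0,p_n)$ is transversal to the graph of $F$, the variety $Z$ is smooth and projective, and $D=\sum_i(O_i\cap Z)$ is a divisor with normal crossings. The map $\pi=p_0|_Z$ identifies $Z\smallsetminus D$ with $X(w)$.

\begin{proposition}\label{P:can}
We have $\omega_Z(D)\simeq\pi^*\cM$.
\end{proposition}

\begin{proof}
Consider the $i$-th $\PP^1$-bundle of the tower, with its section $B_i=B_{i-1}$. Its relative canonical bundle, twisted by this section, has degree $-1$ on the fibres and is trivial along the section. The same is true of $p_{i-1}^*\cL(\rho)\otimes p_i^*\cL(-\rho)$, so these two line bundles are isomorphic. Multiplying over $i$ and using $\omega_\cB=\cL(-2\rho)$, we obtain Ramanathan's formula (compare \cite[\S2.2]{BK05})
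\[
\omega_O\Big(\sum_iO_i\Big)\simeq p_0^*\cL(-\rho)\otimes p_n^*\cL(-\rho).
\]
On $Z$ we have $p_n=F\circ\pi$, so this bundle restricts to $\pi^*\cL(-(q+1)\rho)$. By transversality, the normal bundle of $Z$ in $O$ is $\pi^*F^*T_\cB$, whose determinant is $\pi^*\cL(2q\rho)$. The claim follows by adjunction.
\end{proof}

\subsection{The Steinberg module}
The module $\St=H^0(\cB,\cM)$ has dimension $q^N$ and is irreducible under $\Gsc^F$; see \cite{Ste63} and \cite[II.3.18]{Jan03}. The ample line bundle $\cM$ is very ample \cite[II.8.5]{Jan03}. We regard $\cB$ as a subvariety of $\PP(\St^\vee)$.

Let $B\in\cB^F$, and let $U$ be its unipotent radical, which we also view as a subgroup of $\Gsc$. Then $U^F$ is a Sylow $p$-subgroup of $\Gsc^F$, of order $q^N$. Choose a highest weight vector $v_B\in\St$ for $B$. It is fixed by $U$, and it does not vanish anywhere on the open $U$-orbit in $\cB$. By irreducibility, the vectors $v_B$ with $B\in\cB^F$ span $\St$.

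\begin{lemma}\label{L:frame}
A linear automorphism of $\PP(\St^\vee)$ which fixes every point of $\cB^F$ is the identity.
\end{lemma}

\begin{proof}
The points of $\cB^F$ are lines in $\St^\vee$, and they span $\St^\vee$ by irreducibility. Let $R$ be the algebra of endomorphisms of $\St^\vee$ which preserve each of these lines. Then $R$ is diagonal in some basis, so $\St^\vee$ is the direct sum of the weight spaces of $R$. Let $r$ be their number.

The group $\Gsc^F$ normalizes $R$. It therefore permutes the weight spaces, and it does so transitively by irreducibility. Hence $r$ divides $q^N$. On the other hand, the line of a point $B\in\cB^F$ lies in one weight space, which must be stable under the Sylow $p$-subgroup $U^F$. Hence $r$ is prime to $p$. So $r=1$, and $R$ consists of scalars.
\end{proof}

\section{Description of the logarithmic forms}\label{S:log}

In this section we prove Theorem~\ref{T:log}. Let $Y$ be a smooth irreducible variety of dimension $n$. The Cartier operator $\mathrm C$ is a canonical additive endomorphism of the sheaf $\Omega^n_Y$; see \cite[\S1.3]{BK05}. It satisfies $\mathrm C(g^p\eta)=g\,\mathrm C(\eta)$ and commutes with \'etale pullback. On $\GG_m^n$, put
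\[
\eta_0=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.
\]
Then $\mathrm C(t^a\eta_0)=t^{a/p}\eta_0$ if $a\in p\mathbb Z^n$, and $\mathrm C(t^a\eta_0)=0$ otherwise.

\begin{lemma}\label{L:log}
\begin{enumerate}
\item If $Y\to Y_1$ is a finite \'etale Galois covering with group $H$, then $\Log(Y)^H=\Log(Y_1)$.
\item We have $\Log(\GG_m^n)=k\eta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Forms fixed by $\mathrm C$ which are linearly independent over $\FF_p$ are linearly independent over $k$. Indeed, take a shortest relation $\sum c_i\eta_i=0$ with $c_1=1$. Applying $\mathrm C$ and subtracting gives $c_i^{1/p}=c_i$ for all $i$. Hence
\[
\Log(Y)=H^0(Y,\Omega^n_Y)^{\mathrm C=1}\otimes_{\FF_p}k.
\]
Taking $H$-invariants commutes with this extension of scalars, so (1) follows by \'etale descent.

If $\sum_ac_at^a\eta_0$ is fixed by $\mathrm C$, then $c_{pa}=c_a^p$ for all $a$. Only finitely many $c_a$ are non-zero, so $c_a=0$ for $a\neq0$. This proves (2).
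\end{proof}

Now let $w$ be full, so that $Z$ is irreducible. Fix an isomorphism $\iota\colon\pi^*\cM\to\omega_Z(D)$.

\begin{construction}\label{C:chart}
Let $B\in\cB^F$ have unipotent radical $U$, and choose $B^-\in\cB^F$ opposite to $B$. For $s\in S$, let $x_s\colon\AAA^1\to U$ parametrize the root subgroup for the torus $B\cap B^-$ which moves $B^-$ along its line of type $s$. The map
\[
U\times\AAA^n\longrightarrow O,\qquad (u,t)\longmapsto\big(u\,x_{s_1}(t_1)\cdots x_{s_i}(t_i)\cdot B^-\big)_{0\leq i\leq n},
\]
is the usual affine chart of the tower $O$. In this chart $O_i$ is the divisor $t_i=0$, and $Z$ becomes
\[
V=\{(u,t)\mid u^{-1}F(u)=x_{s_1}(t_1)\cdots x_{s_n}(t_n)\}.
\]
Thus $V$ is a non-empty $U^F$-stable open subset of $Z$. The projection $V\to\AAA^n$ is a pullback of the Lang map of $U$, so it is a finite \'etale Galois covering with group $U^F$. The preimage of $\GG_m^n$ is $V^\circ=V\smallsetminus D$, a dense open subset of $X(w)$.
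\end{construction}

\begin{proof}[Proof of Theorem~\ref{T:log}]
We use the notation of Construction~\ref{C:chart}. The isomorphism $\iota$ is unique up to a scalar, and the $p$-group $U^F$ has no non-trivial character with values in $k^\times$. So $\iota$ is $U^F$-equivariant.

The image $\pi(V)$ lies in the open $U$-orbit, where $v_B$ does not vanish. Hence $\iota(\pi^*v_B)$ is a $U^F$-invariant generator of $\omega_Z(D)$ over $V$. The pullback of $\eta_0$ is another such generator. Their ratio descends to a unit on $\AAA^n$, so it is constant. Since $V^\circ$ is dense, a non-zero multiple of $\iota(\pi^*v_B)|_{X(w)}$ is fixed by $\mathrm C$.

This holds for every $B\in\cB^F$, and the $v_B$ span $\St$. Therefore $\iota$ induces a map
\[
\St\longrightarrow\Log(X(w)).
\]
Its kernel consists of the sections vanishing on $X(w)$. This is a proper $\Gsc^F$-submodule of $\St$, so it is zero.

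It remains to show that $\dim\Log(X(w))\leq q^N$. By Lemma~\ref{L:log}, restriction to $V^\circ$ gives an injection
\[
\Log(X(w))^{U^F}\hookrightarrow\Log(V^\circ)^{U^F}=\Log(\GG_m^n)=k\eta_0.
\]
Every non-zero $k[U^F]$-module has a non-zero invariant vector, and $k[U^F]$ is the injective hull of the trivial module. Hence $\Log(X(w))$ embeds in $k[U^F]$, which has dimension $q^N$.
\end{proof}

\section{Stratification of \texorpdfstring{$\oX(w)$}{the closure}}\label{S:strat}

In this section we prove Theorem~\ref{T:rigid}. Let $w$ be full, of length $n$. For $0\leq j\leq n$, let $\Sigma_j$ be the union of the $X(v)$ with $v\leq w$ and $\ell(v)\leq j$. Bruhat intervals are graded by length \cite[Theorem 2.2.6]{BB05}. So the irreducible components of $\Sigma_j$ are the closed strata of dimension $j$. Note that $\Sigma_{n-1}=\oX(w)\smallsetminus X(w)$.

\begin{lemma}\label{L:strata}
For $1\leq j\leq n-1$, the set $\Sigma_{j-1}$ consists of the points which lie on at least two irreducible components of $\Sigma_j$.
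\end{lemma}

\begin{proof}
The set $\Sigma_j\smallsetminus\Sigma_{j-1}$ is smooth and open in $\Sigma_j$, so each of its points lies on only one component. A point of $\Sigma_{j-1}$ lies in $\oX(u)$ for some $u\leq w$ of length $j-1$. Choose $z$ of length $j+1$ with $u\leq z\leq w$. There are exactly two elements $v_1,v_2$ strictly between $u$ and $z$ \cite[Lemma 2.7.3]{BB05}. The point lies on both $\oX(v_1)$ and $\oX(v_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
(1) By Theorem~\ref{T:log}, the linear system $\Log(X(w))$ defines the embedding $X(w)\subseteq\PP(\St^\vee)$, and the same holds for $X'(w')$. The Cartier operator is canonical, so $f^*$ maps $\Log(X'(w'))$ onto $\Log(X(w))$. This gives the required linear isomorphism.

(2) We have $\bar f(\Sigma_{n-1})=\Sigma'_{n-1}$. By Lemma~\ref{L:strata} and descending induction, $\bar f(\Sigma_j)=\Sigma'_j$ for all $j$. Hence $\bar f$ induces a bijection between the closed strata of each dimension. In particular, it induces a bijection between the rational points.

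By \eqref{E:levi}, the rational points of a closed stratum of dimension one form a panel. Every panel arises in this way, because $w$ is full. The same holds for $w'$. So $\bar f$ induces a bijection of chambers which preserves adjacency in both directions. Such a bijection extends to an isomorphism of spherical buildings \cite[Theorem 3.21]{Tit74}.

(3) The element $w'_1$ is full, since $X'(w'_1)$ is irreducible. The linear isomorphisms extending $f$ and $f_1$ agree on $\cB^F$, so they are equal by Lemma~\ref{L:frame}.
\end{proof}

\begin{proposition}\label{P:prod}
Let $w$ and $w'$ be full. Write $X(w)=\prod_iX_i$ and $X'(w')=\prod_iX'_i$ according to the $\FF_q$-simple factors of $G$ and the $\FF_{q'}$-simple factors of $G'$. After renumbering the factors, every isomorphism $f\colon X(w)\to X'(w')$ is a product of isomorphisms $f_i\colon X_i\to X'_i$.
\end{proposition}

\begin{proof}
The buildings of these factors are the irreducible factors of the two buildings. After renumbering, the map induced by $\bar f$ on chambers is therefore a product $\prod_i\varphi_i$.

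Fix $i$, and fix a rational point $b$ of the product of the other flag varieties. By \eqref{E:levi}, the slice $\oX_i\times\{b\}$ is the largest closed stratum whose rational points all lie in $\cB_i^F\times\{b\}$. So $\bar f$ maps it onto a slice $\oX{}'_i\times\{b'\}$. As $\bar f$ preserves closed strata, we obtain an isomorphism $f_i\colon X_i\to X'_i$ which induces $\varphi_i$. Then $f=\prod_if_i$ by Theorem~\ref{T:rigid}(3).
\end{proof}

\section{Geometry of the exceptional isomorphisms}\label{S:exc}

Throughout this section we assume Hypothesis~\ref{H}(1). Thus $q=p$ and $G$ is split. Write $S=I\sqcup J$, where $I$ corresponds to the long simple roots of $G$ and $J$ to the short ones. For $G^\dagger$ the roles of $I$ and $J$ are reversed.

Recall the special isogeny $\psi\colon G\to G^\dagger$. It is an isomorphism on the long root subgroups and is purely inseparable of degree $p$ on the short ones. There is a similar isogeny $\psi^\dagger\colon G^\dagger\to G$. Both are defined over $\FF_p$, and they can be chosen so that
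\[
\psi^\dagger\psi=F,\qquad \psi\psi^\dagger=F.
\]
They induce bijective morphisms of flag varieties, which preserve relative positions.

\begin{lemma}\label{L:cart}
For $y\in W_J$, the morphism
\[
O^\dagger(y)\longrightarrow\{(B_1,B_2)\in\cB\times\cB^\dagger\mid (B_1,\psi^\dagger B_2)\in O(y)\},\qquad (B',B_2)\longmapsto(\psi^\dagger B',B_2),
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Both sides are $G^\dagger$-homogeneous bundles over $\cB^\dagger$ through $B_2$, so it suffices to check one fibre. There the morphism is the map of Schubert cells induced by $\psi^\dagger$. These cells are products of root subgroups, for roots in the subsystem generated by $J$. Such roots are long for $G^\dagger$, so $\psi^\dagger$ is an isomorphism on each factor.
\end{proof}

The following construction divides the cyclic shift $X(xy)\to X(yx)$, which appears in the proof of \cite[Theorem 1.6]{DL76}, by the isogeny $\psi^\dagger$.

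\begin{construction}\label{C:eps}
Let $x\in W_I$ and $y\in W_J$. Then $\ell(xy)=\ell(yx)=\ell(x)+\ell(y)$. For $B\in X(xy)$ there is a unique $B_1$ with
\[
(B,B_1)\in O(x),\qquad (B_1,FB)\in O(y),
\]
and $B\mapsto B_1$ is a morphism. Since $FB=\psi^\dagger(\psi B)$, Lemma~\ref{L:cart} gives a morphism $\varepsilon\colon X(xy)\to\cB^\dagger$ with $\psi^\dagger(\varepsilon B)=B_1$. Then $F(\varepsilon B)=\psi B_1$, and so
\begin{equation}\label{E:eps}
(\varepsilon B,\psi B)\in O^\dagger(y),\qquad (\psi B,F(\varepsilon B))\in O^\dagger(x).
\end{equation}
Hence $\varepsilon$ maps $X(xy)$ to $X^\dagger(yx)$.

The same construction for $G^\dagger$ gives a morphism $\varepsilon^\dagger\colon X^\dagger(yx)\to X(xy)$. By \eqref{E:eps}, it satisfies $\psi(\varepsilon^\dagger\varepsilon B)=\psi B$. As $\psi$ is injective on points, $\varepsilon^\dagger\varepsilon$ is the identity. By symmetry, so is $\varepsilon\varepsilon^\dagger$. Thus $\varepsilon$ is an isomorphism.
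\end{construction}

To show that the condition $w=xy$ is also necessary, we look at surfaces.

\begin{lemma}\label{L:surface}
Let $a,b\in S$ be distinct. Then $\oX(ab)$ is a smooth surface. In it, the components of $\oX(a)$ have self-intersection $q\langle\alpha_b,\alpha_a^\vee\rangle$, and those of $\oX(b)$ have self-intersection $\langle\alpha_a,\alpha_b^\vee\rangle$.
\end{lemma}

\begin{proof}
Use the notation of Subsection~\ref{SS:Z} for the word $ab$. The variety $\cB$ embeds in the product of the partial flag varieties of types $\{a\}$ and $\{b\}$. So $(p_0,p_2)\colon O\to\cB\times\cB$ is a closed embedding, and $\pi\colon Z\to\oX(ab)$ is an isomorphism.

The divisor $O_2$ has normal bundle $p_2^*\cL(\alpha_b)$ and cuts out $\oX(a)$. The divisor $O_1$ has normal bundle $p_0^*\cL(\alpha_a)$ and cuts out $\oX(b)$. Since $G$ is split, $F^*\cL(\alpha_b)=\cL(q\alpha_b)$, and the components of $\oX(a)$ and $\oX(b)$ are lines of types $a$ and $b$. Taking degrees gives the result.
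\end{proof}

\begin{proposition}\label{P:exc}
Let $w$ be full, and let $f\colon X(w)\to X^\dagger(w')$ be an isomorphism such that $\bar f=\psi$ on $\cB^F$. Then $w=xy$ with $x\in W_I$ and $y\in W_J$, and $f=\varepsilon$.
\end{proposition}

\begin{proof}
Let $t\in I$ and $s\in J$ be the two reflections joined by the multiple edge. Then $\langle\alpha_t,\alpha_s^\vee\rangle$ equals $-p$ for $G$ and $-1$ for $G^\dagger$.

Suppose that $st\leq w$, and let $Y$ be a component of $\oX(st)$. The map $\bar f$ preserves closed strata and the types of panels. So $\bar f(Y)$ is a component of $\oX{}^\dagger(st)$ or of $\oX{}^\dagger(ts)$. By Lemma~\ref{L:surface}, a component of $\oX(s)$ in $Y$ has self-intersection $-p^2$, whereas its image in $\bar f(Y)$ has self-intersection $-p$ or $-1$. This is a contradiction.

Hence $st\not\leq w$. In a reduced word for $w$, every $t$ therefore precedes every $s$. All other pairs in $I\times J$ commute, so we can move the letters from $I$ to the left of the letters from $J$. This gives $w=xy$.

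By Theorem~\ref{T:rigid}(3), it remains to show that $\bar\varepsilon=\psi$ on $\cB^F$. Let $B\in\cB^F$. Then $\bar\varepsilon B$ is rational by Theorem~\ref{T:rigid}(2). Passing to closures in \eqref{E:eps}, we see that the relative position of $\bar\varepsilon B$ and $\psi B$ lies in $W_J\cap W_I=\{1\}$.
\end{proof}

\section{Isomorphism theorem for relative rank \texorpdfstring{$\geq2$}{at least 2}}\label{S:main}

We use the following case of a theorem of Tits. Here $\Fr^e\colon G\to G^{(p^e)}$ is the $e$-th relative Frobenius, which is an isogeny over $\FF_q$.

\begin{theorem}[{\cite[Theorem 5.8]{Tit74}}]\label{T:Tits}
Let $G$ and $G'$ be adjoint and simple, of relative rank at least two, and let $\varphi$ be an isomorphism between their buildings. Then $q=q'$, and $\varphi$ is induced by an $\FF_q$-isogeny $\theta=\beta\circ\Fr^e$ with $1\leq p^e<q$. Here $\beta\colon G^{(p^e)}\to G'$ is either an isomorphism, or a special isogeny followed by an isomorphism. The latter occurs only for the types $B_m$, $C_m$, $F_4$ with $p=2$ and $G_2$ with $p=3$.
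\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:iso} in relative rank at least two]
By Theorem~\ref{T:rigid}(2), the groups $G$ and $G'$ have the same relative rank. Theorem~\ref{T:Tits} shows that $q=q'$, and it gives an isogeny $\theta=\beta\circ\Fr^e$ which agrees with $\bar f$ on $\cB^F$.

Let $s\leq w$ be a simple reflection whose $\sigma$-orbit consists of $r$ commuting reflections. Such an $s$ exists, because $w$ is full and at most one orbit fails to commute. Let $C$ be a component of $\oX(s)$. The curves $\theta(C)$ and $\bar f(C)$ are components of one-dimensional closed Deligne--Lusztig varieties of $G'$, and they have the same rational points. By Lemma~\ref{L:curve}(1), we have $F'^j\theta(C)=\bar f(C)$ for some $j\geq0$. Consider
\[
h=\bar f^{-1}\circ F'^j\circ\theta\colon C\longrightarrow C.
\]
This is a bijective morphism which fixes the rational points. Identify $C$ with $\PP^1$ as in Lemma~\ref{L:curve}(2). Then $h$ is purely inseparable and fixes $0$, $1$ and $\infty$, so $h(z)=z^d$ with $d$ a power of $p$. As $h$ fixes $\FF_{q^r}$, we conclude that
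\begin{equation}\label{E:deg}
\deg h\text{ is a power of }q.
\end{equation}

Suppose first that $\beta$ is an isomorphism. Then $(F'^j\theta)^*\cM'\simeq\cM^{\otimes q^jp^e}$, while $\bar f^*\cM'\simeq\cM|_{\oX(w)}$. Hence $\deg h=q^jp^e$, and \eqref{E:deg} gives $e=0$. So $\theta$ is an isomorphism. By Theorem~\ref{T:rigid}(3), $f$ is the standard isomorphism induced by $\theta$.

Suppose now that $\beta$ is not an isomorphism. Then $G$ is split. We may take any $s\in S$ and $j=0$, and $C$ is a line of type $s$. The degree of $h$ is $p^e$ if $\alpha_s$ is long, and $p^{e+1}$ if $\alpha_s$ is short. By \eqref{E:deg}, we get $e=0$ and $q=p$. So Hypothesis~\ref{H}(1) holds, and $\theta=\alpha\circ\psi$ for an $\FF_q$-isomorphism $\alpha\colon G^\dagger\to G'$. Proposition~\ref{P:exc}, applied to $\alpha^{-1}\circ f$, shows that $w=xy$ and $f=\alpha\circ\varepsilon$.
\end{proof}

Together with Appendix~\ref{A}, this proves Theorem~\ref{T:iso}.

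\begin{proof}[Proof of Theorem~\ref{T:aut}]
An $F$-stable pinning identifies $G^F\rtimes\Gamma_w$ with the group of automorphisms of $G$ which commute with $F$ and fix $w$. This group acts faithfully on $\cB$. It preserves $\cM$, so it acts linearly on $\PP(\St^\vee)$. By Lemma~\ref{L:frame}, it acts faithfully on $\cB^F\subseteq\oX(w)$, and hence on $X(w)$. So it is the group of standard automorphisms.

By Theorem~\ref{T:iso}, any other automorphism has the form $\alpha\circ\varepsilon$, where Hypothesis~\ref{H} holds and $\alpha\colon G^\dagger\to G$ is an $\FF_q$-isomorphism with $\alpha(yx)=xy$. The groups $G^\dagger$ and $G$ are isomorphic exactly for the types $B_2$, $G_2$ and $F_4$. In these cases every isomorphism acts on $W$ by the flip $v\mapsto\bar v$ of the Coxeter diagram, which exchanges $I$ and $J$.

Since $W_I\cap W_J=\{1\}$, the equation $\bar y\bar x=xy$ is equivalent to $y=\bar x$. The element $x\bar x$ is full exactly when $x$ involves every letter of $I$. There is one such $x$ for each of $B_2$ and $G_2$, and there are three for $F_4$. These are the five listed cases.

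In each of them $\Gamma_w=1$, and the automorphisms $\alpha\circ\varepsilon$ form one coset of $G^F$. They do not lie in $G^F$, because they exchange the types of panels.
\end{proof}

\section{Automorphisms of \texorpdfstring{$\tX(\dot w)$}{the coverings}}\label{S:cover}

Let $T\subseteq B$ be an $F$-stable maximal torus and Borel subgroup of $\Gsc$, let $U$ be the unipotent radical of $B$, and let $\dot w$ be a representative of $w$ in the normalizer of $T$. Put
\[
\tX(\dot w)=\{gU\in\Gsc/U\mid g^{-1}F(g)\in U\dot wU\}.
\]
By \cite[1.8]{DL76}, this is a finite \'etale Galois covering of $X(w)$. Its group $T_w$ is abelian of order prime to $p$, and it commutes with the action of $\Gsc^F$. Up to isomorphism over $X(w)$, the covering does not depend on $\dot w$.

\begin{proof}[Proof of Theorem~\ref{T:cover}]
The group $T_w$ permutes the components of $\tX(\dot w)$ transitively. The commuting action of $U^F$ on the set of components therefore factors through a quotient of $T_w$, and so it is trivial. Thus $U^F$ acts on $\tX^0$. Averaging over $T^0$ and using Lemma~\ref{L:log}(1), we get a decomposition of $k[U^F]$-modules
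\[
\Log(\tX^0)=\Log(X(w))\oplus L.
\]

Let $\widetilde V\subseteq\tX^0$ be the preimage of the open set $V^\circ$ of Construction~\ref{C:chart}. Then $\widetilde V/U^F$ is a connected \'etale Galois covering of $\GG_m^n$ with group $T^0$. By Kummer theory it is isomorphic to $\GG_m^n$. Lemma~\ref{L:log} now shows that $\Log(\tX^0)^{U^F}$ has dimension at most one. As $\Log(X(w))^{U^F}\neq0$, we get $L^{U^F}=0$, and hence $L=0$.

By Theorem~\ref{T:log}, the linear system $\Log(\tX^0)$ therefore defines the composite
\[
\tX^0\longrightarrow X(w)\hookrightarrow\PP(\St^\vee).
\]
Every automorphism of $\tX^0$ preserves this linear system, so it descends to $X(w)$. Those which descend to the identity form the group $T^0$.

Finally, let $\alpha$ be a standard automorphism. It lifts to an automorphism of $\Gsc$ which commutes with $F$. After composing with conjugation by an element of $\Gsc^F$, we may assume that it preserves $T$ and $B$. It then maps $\tX(\dot w)$ onto $\tX(\alpha(\dot w))$, which is isomorphic to $\tX(\dot w)$ over $X(w)$. So $\alpha$ lifts to $\tX(\dot w)$. Composing with an element of $T_w$, we obtain a lift which preserves $\tX^0$.
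\end{proof}

\appendix

\section{Isomorphism theorem for relative rank \texorpdfstring{$1$}{1}}\label{A}

The adjoint simple groups of relative rank one are $\PGL_2$ and the unitary form of $\PGL_3$. For the first, $\oX(w)=\PP^1$, and there are $q+1$ rational points.

For the second, we take $F(g)={}^t(g^{(q)})^{-1}$, where $(q)$ raises each entry to the $q$-th power. Then
\[
\cB=\Big\{(z,a)\in\PP^2\times\PP^2\ \Big|\ \sum_ia_iz_i=0\Big\},\qquad F(z,a)=(a^{(q)},z^{(q)}).
\]
The two curves $\oX(s)$ are given by $a=z^{(q)}$ and by $z=a^{(q)}$. They are exchanged by the automorphism $g\mapsto{}^tg^{-1}$, which commutes with $F$. The first projection identifies the first curve with the Hermitian curve
\[
H\colon\ z_0^{q+1}+z_1^{q+1}+z_2^{q+1}=0,
\]
which has positive genus. The rational points correspond to the $q^3+1$ points of $H(\FF_{q^2})$.

\begin{proof}[Proof of Theorem~\ref{T:iso} in relative rank one]
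By Theorem~\ref{T:rigid}(2), the group $G'$ also has relative rank one. Let $C\subseteq\oX(w)$ be a closed stratum of dimension one, and put $C'=\bar f(C)$. Then $\bar f$ matches the rational points of $C$ with those of $C'$. Comparing genera and numbers of rational points, we see that $G$ and $G'$ have the same type and that $q=q'$. We may thus assume that $(G',F')=(G,F)$.

The curve $C$ contains $\cB^F$. By Theorem~\ref{T:rigid}(3), it suffices to show that $\bar f|_C$ is induced by an automorphism of $G$ which commutes with $F$.

For $\PGL_2$, an automorphism of $\PP^1$ which preserves $\PP^1(\FF_q)$ sends $0,1,\infty$ to rational points. It therefore lies in $\PGL_2(\FF_q)$.

For the unitary group, we compose with $g\mapsto{}^tg^{-1}$ on the source and on the target as needed, so that $C=C'=H$. The tangent line to $H$ at a point $P\in H(\FF_{q^2})$ cuts out the divisor $(q+1)P$. Since $\bar f$ preserves $H(\FF_{q^2})$, it preserves the class of $\cO_H(1)$. Plane curves are linearly normal, so $\bar f|_H$ is given by a matrix $g\in\mathrm{GL}_3(k)$. This matrix preserves the equation of $H$ up to a scalar, so ${}^tg\,g^{(q)}$ is a scalar matrix. Hence the class of $g$ lies in $G^F$.
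\end{proof}

\begin{thebibliography}{RTW13}

\bibitem[BB05]{BB05}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BK05]{BK05}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics 231, Birkh\"auser, 2005.

\bibitem[BR06]{BR06}
C.~Bonnaf\'e and R.~Rouquier, \emph{On the irreducibility of Deligne--Lusztig varieties}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 37--39.

\bibitem[DL76]{DL76}
P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem[DOR10]{DOR10}
J.-F.~Dat, S.~Orlik and M.~Rapoport, \emph{Period domains over finite and $p$-adic fields}, Cambridge Tracts in Mathematics 183, Cambridge University Press, 2010.

\bibitem[Dud09]{Dud09}
O.~Dudas, \emph{Deligne--Lusztig restriction of a Gelfand--Graev module}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 653--674.

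\bibitem[GK05]{GK05}
E.~Gro\ss e-Kl\"onne, \emph{Integral structures in the $p$-adic holomorphic discrete series}, Represent. Theory \textbf{9} (2005), 354--384.

\bibitem[Han99]{Han99}
S.~H.~Hansen, \emph{Canonical bundles of Deligne--Lusztig varieties}, Manuscripta Math. \textbf{98} (1999), 363--375.

\bibitem[Jan03]{Jan03}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Mathematical Surveys and Monographs 107, American Mathematical Society, 2003.

\bibitem[Lus76]{Lus76}
G.~Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. \textbf{38} (1976), 101--159.

\bibitem[RTW13]{RTW13}
B.~R\'emy, A.~Thuillier and A.~Werner, \emph{Automorphisms of Drinfeld half-spaces over a finite field}, Compos. Math. \textbf{149} (2013), 1211--1224.

\bibitem[Ste63]{Ste63}
R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.

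\bibitem[Sti73]{Sti73}
H.~Stichtenoth, \emph{\"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik. II}, Arch. Math. (Basel) \textbf{24} (1973), 615--631.

\bibitem[Tit74]{Tit74}
J.~Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Mathematics 386, Springer, 1974.

\bibitem[Wan]{Wan}
Y.~Wang, \emph{Cohomology of the structure sheaf of Deligne--Lusztig varieties for $\mathrm{GL}_n$}, arXiv preprint.

\end{thebibliography}

\end{document}
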